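\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oo}{\mathfrak o}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\one}{\mathbf 1}
\newcommand{\bs}{\backslash}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title[The Hundley--Shen integral]{A Short Proof of the Hundley--Shen Integral Representation for a Product of $GL_2$-twisted Spinor $L$-functions}
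\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A Rankin--Selberg integral is identified with an $L$-function in two stages. It is first unfolded to an Euler product, and its unramified factors are then evaluated. The second stage usually ends in an identity among characters of the dual group. When the relevant symmetric algebra has multiplicities, these must be matched with the values of a $p$-adic integral, and this can be most of the work. The difficulty arises naturally for integrals in several complex variables which represent products of $L$-functions. Examples of such integrals are found in \cite{BFG} and \cite{PS}.

Hundley and Shen \cite{HS} pair a Fourier--Jacobi coefficient of a degenerate Eisenstein series on $GSO_{12}$ with cusp forms on $GSp_4$ and $GSO_4$. Their main theorem says that the result is Eulerian and represents
$$
L^S(\sigma_1,\widetilde\Pi\times\tau_1)\,L^S(\sigma_2,\widetilde\Pi\times\tau_2).
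$$
Here $\Pi$ is a generic cuspidal representation of $GSp_4$, the cuspidal representations $\tau_1,\tau_2$ of $GL_2$ share a central character, and $\sigma_1,\sigma_2$ are independent. Their unfolding sorts through twenty-five Weyl elements and a table of double cosets. Their unramified calculation encodes the multiplicities in a rational function of six variables with a numerator of thirty-four terms, which is checked by computer algebra. The $p$-adic integral is divided into seven cases, each giving twelve geometric series, and the total is simplified to the same function.

In this paper we prove the theorem by hand, in the same generality and without assuming any result of \cite{HS}. The main point is that both sides of the unramified identity are sums over one explicit set of lattice points, the set $\cH(B,C,D)$ of \eqref{H}. On the dual side we multiply the two $L$-factors by an auxiliary third one and take $Sp_4$-invariants. The invariants of six vectors satisfy a single relation, and this gives the sum at once. On the $p$-adic side we write the section as a product of norms and expand the norms in characteristic functions of lattices. The inequalities defining $\cH(B,C,D)$ then appear as the conditions for a character integral to be nonzero. We also replace the enumeration of double cosets by a short argument with flags, and prove convergence, locally and globally, by one estimate.

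Several ingredients come from \cite{HS}, which contains the only earlier proof we know. These are the outline of the unfolding, the form \eqref{unfolded} of the unfolded integral, and the two reductions which appear below as Steps 1 and 2 of Proposition \ref{pro:J}. The expansion of a norm in characteristic functions is the familiar device of Tate and Godement. The use of invariant theory to compute tensor product multiplicities is in the spirit of Howe's reciprocity laws \cite{Howe}, and formula \eqref{six} is also a limiting case of an integral of Gustafson \cite{Gus}. Generating functions for the tensor product multiplicities of $Sp_4$ are known in other forms; see \cite[\S2.4]{BCM}.

The paper is arranged as follows. Section \ref{s:not} defines the integral and section \ref{s:glob} unfolds it. Section \ref{s:prep} proves the character identity. Section \ref{s:loc} treats the local integrals and convergence, and section \ref{s:unr} contains the unramified calculation. The global identity is deduced in section \ref{s:id}. Theorems \ref{thm:unf}, \ref{thm:unr} and \ref{thm:main} are Theorems 3.1, 6.1 and 8.1 of \cite{HS}. We do not revisit the application to periods, or the integral on $GSO_{18}$, which are also discussed there.

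\section{Notation}\label{s:not}

Let $F$ be a number field, $\A$ its adele ring, and $\psi$ a nontrivial character of $F\bs\A$. Write $[H]=H(F)\bs H(\A)$. Let $V$ be the space of row vectors with basis $e_1,\dots,e_{12}$ and form $(e_i,e_j)=\delta_{i+j,13}$. The group $G=GSO_{12}$ acts on $V$ from the right. Put $e_i^*=e_{13-i}$ and
$$
V^+=\la e_1,\dots,e_4\ra,\qquad V^0=\la e_5,\dots,e_8\ra,\qquad V^-=\la e_1^*,\dots,e_4^*\ra .
$$
We write ${}_tg$ for the transpose of $g$ in the antidiagonal, $g^*={}_tg^{-1}$, and $\lambda$ for any similitude factor. The simple roots are $t^{\alpha_i}=t_{ii}/t_{i+1,i+1}$ for $i\le5$, and $t^{\alpha_6}=t_{55}/t_{77}$.

Let $P$ be the stabilizer of the flag $\la e_{10},e_{11},e_{12}\ra\subset\la e_7,\dots,e_{12}\ra$. A triple $\chi$ of unitary Hecke characters and a point $s\in\C^2$ define a character $(\chi;s)$ of $P(\A)$, whose value at $\diag(\lambda g_1,\lambda g_2,g_2^*,g_1^*)$, for $g_1,g_2\in GL_3$, is
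$$
\chi_1(\det g_1)|\det g_1|^{s_1}\,\chi_2(\det g_2)|\det g_2|^{s_2}\,\chi_3(\lambda)|\lambda|^{3(s_1+s_2)/2}.
$$
Let $f=f_{\chi;s}$ be a flat section of the unnormalized induced representation, and let $E(f,g)=\sum_{\gamma\in P(F)\bs G(F)}f(\gamma g)$. We call $s$ \emph{large} if the real parts of $s_1-s_2$ and $s_2$ are sufficiently large. Put
$$
\sigma_1=\frac{s_1-s_2}2-1,\qquad \sigma_2=\frac{s_1+s_2}2-2 .
$$

Let $Q=M_QU_Q$ be the stabilizer of $V^-$. The elements $u=u(X,Y,z)$ of $U_Q$ are indexed by $X,Y\in\Mat_{4\times2}$ and an alternating $4\times4$ matrix $z$. Regard the rows $X_i$ as vectors in $\la e_5,e_6\ra$ and the rows $Y_i$ as vectors in $\la e_7,e_8\ra$. Then $u$ fixes $V^-$ pointwise, and for $i\le4$ and $v\in V^0$,
\begin{equation}\label{rows}
\begin{aligned}
e_iu&=e_i+X_i+Y_i+\sum_j\big(z_{ij}-(X_i,Y_j)\big)e_j^*,\\
vu&=v-\sum_j(v,X_j+Y_j)e_j^* .
\end{aligned}
\end{equation}
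The group law is
\begin{equation}\label{law}
\begin{gathered}
u(X,Y,z)\,u(X',Y',z')=u(X+X',Y+Y',z+z'+z''),\\
z''_{ij}=(X_i',Y_j)-(X_j',Y_i).
\end{gathered}
\end{equation}
Put $l(z)=z_{14}+z_{23}$. The stabilizer of $l$ in $M_Q$ is
$$
C_Q=\{\diag(\lambda(g_2)g_1,g_2,g_1^*): g_1\in GSp_4,\ g_2\in GSO_4,\ \lambda(g_1)\lambda(g_2)=1\}.
$$
We view it as a subgroup of $GSp_4\times GSO_4$. Let $Z$, $T$ and $N$ be its center, diagonal torus and upper unipotent subgroup, and let $\delta$ be the modulus character of $TN$. The simple roots of $C_Q$ are $\alpha_1,\alpha_2,\alpha_5,\alpha_6$. For $g\in GSp_4$ and $h\in GL_2$, let $m(g,h)\in C_Q$ have components $g$ and $\diag(\lambda(g)^{-1}h,h^*)$. Conjugation by $m(g,h)$ acts on $U_Q$ by
\begin{equation}\label{conj}
(X,Y,z)\mapsto\big(gXh^{-1},\ \lambda(g)^{-1}gY{}_th,\ \lambda(g)^{-1}gz\,{}^tg\big).
\end{equation}
Let $U_1$ be the unipotent radical of the standard Klingen parabolic of $GSp_4$, let $Z_1$ be its center, and let $U_2$ be the root subgroup of $\alpha_6$. Keeping the numbering of \cite{HS}, put
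$$
U_6=\{m(\diag(1,h,1),h): h=\left(\begin{smallmatrix}1&*\\&1\end{smallmatrix}\right)\},\qquad U_5=U_6Z_1U_2,\qquad U_4=U_6U_1U_2 .
$$

The quotient $U_Q/\ker l$ is a Heisenberg group. The metaplectic cover of $Sp_{16}$ splits over $C_Q$ (see \cite[\S5.1]{HK}), so the Weil representation gives a representation $\omega$ of $R_Q(\A)$, where $R_Q=C_QU_Q$. It acts on Schwartz functions $\phi$ on $\Mat_{4\times2}(\A)$. With the rows of $\xi$ read in $\la e_5,e_6\ra$, put
$$
\{Y,\xi\}=(Y_1,\xi_4)+(Y_2,\xi_3)-(Y_3,\xi_2)-(Y_4,\xi_1),\qquad \xi\cdot m(g,h)=g^{-1}\xi h .
$$
The usual formulas, which also hold locally, are
\begin{equation}\label{weil}
\begin{aligned}
\omega(u(X,Y,z))\phi(\xi)&=\psi\big(l(z)+\{Y,\xi+X\}\big)\phi(\xi+X),\\
\omega(m(g,h))\phi(\xi)&=|\det h/\lambda(g)|^2\,\phi(\xi\cdot m(g,h)),\\
\omega(n)\phi(\xi)&=\psi\big(n_{57}(\det(\xi_1,\xi_4)+\det(\xi_2,\xi_3))\big)\phi(\xi)\quad(n\in U_2).
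\end{aligned}
\end{equation}
The theta function $\theta(\phi,g)=\sum_{\xi\in\Mat_{4\times2}(F)}\omega(g)\phi(\xi)$ is left $R_Q(F)$-invariant.

Let $\pi=\Pi\otimes\tau$ be an irreducible cuspidal representation of $GSp_4(\A)\times GSO_4(\A)$ whose central characters are unitary and satisfy
\begin{equation}\label{central}
\omega_\tau\,\omega_\Pi^{-1}=\chi_1^3\chi_2^3\chi_3^{-2}.
\end{equation}
Since $GSO_4=(GL_2\times GL_2)/GL_1$, we may write $\tau=\tau_1\otimes\tau_2$, with $\tau_1$ attached to $\alpha_5$ and $\tau_2$ to $\alpha_6$. For $\vph$ in the space of $\pi$, the Hundley--Shen integral is
\begin{equation}\label{global}
I(f,\vph,\phi)=\int_{Z(\A)C_Q(F)\bs C_Q(\A)}\vph(g)\int_{[U_Q]}E(f,ug)\,\theta(\phi,ug)\,du\,dg .
\end{equation}

\section{Global integral for $GSO_{12}$}\label{s:glob}

Let $w\in G$ be the permutation matrix whose rows $12,11,\dots,7$ are $e_4,e_3,e_2,e_8,e_7,e_1$. It carries the flag of $P$ to
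\begin{equation}\label{flag}
\la e_2,e_3,e_4\ra\subset V^+\oplus\la e_7,e_8\ra .
\end{equation}
The stabilizer of this flag in $R_Q$ is $C'U_2U_Q^w$. Here $C'$ consists of the $m(g,h)$ with $g$ in the Klingen parabolic, and $U_Q^w=\{u(0,Y,0):Y_2=Y_3=Y_4=0\}$. Put $\psi_N(n)=\psi(n_{12}+n_{23}-n_{56}+n_{57})$ and
$$
W_\vph(g)=\int_{[N]}\vph(ng)\psi_N(n)\,dn,\qquad
\Xi(r_1,r_2,r_3)=\begin{pmatrix}r_1&r_2\\1&r_3\\0&1\\0&0\end{pmatrix}.
$$
Write $\Xi_0=\Xi(0,0,0)$. For $\xi$ with $\xi_4=0$, define
$$
\cF(g,\xi)=\int_{U_Q^w(\A)\bs U_Q(\A)}f(wug)\,\omega(ug)\phi(\xi)\,du .
$$

\begin{thm}\label{thm:unf}
For large $s$,
\begin{equation}\label{unfolded}
I(f,\vph,\phi)=\int_{Z(\A)U_5(\A)\bs C_Q(\A)}W_\vph(g)\,\cF(g,\Xi_0)\,dg,
\end{equation}
and the double integral in $(u,g)$ converges absolutely. Equivalently,
\begin{equation}\label{unfolded2}
I(f,\vph,\phi)=\int_{Z(\A)U_4(\A)\bs C_Q(\A)}W_\vph(g)\int_{U_Q^w(\A)\bs U_Q(\A)}f(wug)I_0(\phi,ug)\,du\,dg,
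\end{equation}
where $I_0(\phi,g)=\int_{\A^2}\omega(g)\phi(\Xi(r_1,r_2,0))\,\psi(r_1)\,dr_1\,dr_2$.
\end{thm}

\begin{rem}
In \cite{HS} the character in $I_0$ is printed as $\psi(-r_1)$. With the action \eqref{weil}, the sign above is the one which makes the integrand $U_4$-invariant. One could equally keep the printed sign and reverse that of $n_{12}$ in $\psi_N$.
\end{rem}

\subsection{The double cosets}
The space $P(F)\bs G(F)$ consists of the isotropic flags $L=(L_3\subset L_6)$, with $\dim L_i=i$ and $L_6$ in a fixed one of the two families. For large $s$ the Eisenstein series converges absolutely. So \eqref{global} is the sum, over the $R_Q(F)$-orbits of flags $L=P\gamma$, of
$$
I_L=\int_{Z(\A)R_L(F)\bs R_Q(\A)}f(\gamma x)\,\theta(\phi,x)\,\vph(x)\,dx .
$$
Here $R_L$ is the stabilizer of $L$, and $\vph$ is pulled back to $R_Q$.

\begin{pro}\label{pro:orbits}
$I_L=0$ unless $L$ is in the orbit of \eqref{flag}.
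\end{pro}

\begin{proof}
Put $L_9=L_3^\perp$, $A_i=L_i\cap V^-$ and $B_i=L_i\cap V^0$. By the Bruhat decomposition we may move $L$ by $U_Q(F)$ so that each $L_i$ is the sum of its intersections with $V^+$, $V^0$ and $V^-$. Then $L_i\cap V^+$ is the annihilator of $A_{12-i}$, so the $A_i$ and $B_i$ determine $L$. Moreover $R_L=C_LU_L$ with $C_L\subset C_Q$ and $U_L\subset U_Q$.

Identify the Lie algebra of $SO(V)$ with $\wedge^2V$. That of $U_Q$ is $(V^-\otimes V^0)\oplus\wedge^2V^-$, and $l$ is a symplectic form on $V^-$. The Lie algebra of $U_L$ is $\cV\oplus\mathfrak z$, with $\cV\subset V^-\otimes V^0$ and $\mathfrak z\subset\wedge^2V^-$. Note that $L_3\wedge V$ and $L_6\wedge L_9$ preserve $L$.

If $l(\mathfrak z)\ne0$, integration over $[\mathfrak z]$ shows that $I_L=0$. So assume $l(\mathfrak z)=0$. Then $\cV$ is isotropic, and $A_3=0$ because $A_3\wedge V^-\subset\mathfrak z$. We define a unipotent radical $N'$ of a proper parabolic subgroup of $C_Q$ in two cases.
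\begin{enumerate}
\item If $B_3\ne0$, then $\cV\supset V^-\otimes B_3$. Let $N'$ be the unipotent radical of the stabilizer of $B_3$ in $SO(V^0)$.
\item If $B_3=0$, then $L_3\subset V^+$, so $A_9$ is a line and $B_9=V^0$. If also $A_6\ne0$, then $A_6=A_9$ and $\cV\supset A_6\otimes V^0$. Let $N'$ be the unipotent radical of the stabilizer of $A_6$ in $Sp(V^-)$.
\end{enumerate}
In both cases $N'$ preserves every $A_i$ and $B_i$, is normal in $C_L$, and acts trivially on $\cV^\perp/\cV$.

Realize $\omega$ in the mixed model attached to $\cV$ \cite[Ch.~2]{MVW}, whose vectors are functions on the dual of $\cV$. The constant term of $\theta$ along $U_L$ depends only on the value at $0$. On that value the stabilizer of $\cV$ acts through its determinant on $\cV$ and its image in $Sp(\cV^\perp/\cV)$. So the constant term is left $N'(\A)$-invariant. The function $f(\gamma x)$ is left invariant under $(U_LN')(\A)$, and $U_LN'$ is normal in $R_L$. Integrating first over $[U_LN']$, we get $I_L=0$ from the cuspidality of $\vph$.

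There remains the case $B_3=A_6=0$. Then $L_3$ is a hyperplane of $V^+$ and $L_6=V^+\oplus B_6$, with $B_6$ in the family of $\la e_7,e_8\ra$. The group $Sp_4(F)\times SO_4(F)$ is transitive on such flags.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unf}}
By linearity we may assume $\vph(g)=\vph_1(g_1)\vph_2(g_2)$. Integration of $\theta$ over $[U_Q^w]$ retains the terms with $\xi_4=0$. So Proposition \ref{pro:orbits} gives
$$
I(f,\vph,\phi)=\int_{Z(\A)(C'U_2)(F)\bs C_Q(\A)}\vph(g)\sum_{\xi_4=0}\cF(g,\xi)\,dg .
$$
Conjugating the variable $u$ and using \eqref{weil}, we find for $\gamma\in C'(\A)$ and $n\in(Z_1U_2)(\A)$ that
\begin{equation}\label{equiv}
\cF(\gamma g,\xi)=\nu_s(\gamma)\cF(g,\xi\cdot\gamma),\qquad
\cF(ng,\xi)=\psi(n_{57}\det(\xi_2,\xi_3))\cF(g,\xi).
\end{equation}
Here $\nu_s$ is a character which is trivial on rational and on unipotent elements.

Integrate over $[Z_1U_2]$. The terms with $\det(\xi_2,\xi_3)=0$ vanish because $\vph_2$ is cuspidal. The other $\xi$ form the $C'(F)$-orbit of $\Xi_0$, whose stabilizer is $ZMZ_1$ with $M=\{m(\diag(1,h,\det h),h):h\in GL_2\}$. The term of $\Xi_0$ is $\vph_1'(g)\vph_2'(g)\cF(g,\Xi_0)$, where
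$$
\vph_1'(g)=\int_{[Z_1]}\vph_1(ng_1)\,dn,\qquad \vph_2'(g)=\int_{[U_2]}\vph_2(ng_2)\psi(n_{57})\,dn .
$$
Expand $\vph_1'$ along $U_1/Z_1$, and then along the root subgroup of $\alpha_2$. Both constant terms vanish by cuspidality, and we obtain the usual mirabolic expansion
$$
\vph_1'(g)=\sum_{\gamma\in U_6(F)\bs M(F)}W_1(\gamma g),\qquad W_1(g)=\int_{[N\cap Sp_4]}\vph_1(ng_1)\psi_N(n)\,dn .
$$
Both $\vph_2'$ and $\cF(\cdot,\Xi_0)$ are left $M(F)$-invariant. Collapsing the sums over $\xi$ and $\gamma$ together gives
\begin{equation}\label{collapse}
I(f,\vph,\phi)=\int_{U_6(F)(ZZ_1U_2)(\A)\bs C_Q(\A)}W_1(g)\vph_2'(g)\cF(g,\Xi_0)\,dg .
\end{equation}
This step is justified in section \ref{ss:conv}, where the right side is shown directly to converge absolutely.

The function $\cF(\cdot,\Xi_0)$ is $U_6(\A)$-invariant, and the average of $W_1\vph_2'$ over $[U_6]$ is $W_\vph$. This proves \eqref{unfolded}. Finally, the map $n\mapsto\Xi_0\cdot n=\Xi(r_1,r_2,r_3)$ gives coordinates on $U_5\bs N=Z_1\bs(N\cap Sp_4)$, with $r_1=-n_{12}$ and $r_3=-n_{23}$. Hence
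\begin{equation}\label{Wn}
W_\vph(ng)=\psi(r_1+r_3)W_\vph(g)\qquad(n\in (N\cap Sp_4)(\A)).
\end{equation}
The subset $U_5\bs U_4$ is given by $r_3=0$, and integration over it yields \eqref{unfolded2}.\qed

\section{Preparation for the unramified calculation}\label{s:prep}

Let $[n',n]$ be the character of the irreducible representation of $Sp_4(\C)$ of highest weight $n'\varpi_1+n\varpi_2$, where $[1,0]$ has degree four. For a pair of variables $\bx=(x_1,x_2)$ and $g\in Sp_4(\C)$, put
$$
h_n(\bx)=\sum_{i=0}^nx_1^ix_2^{n-i},\qquad L(\bx)=\det(1-x_1g)^{-1}\det(1-x_2g)^{-1},
$$
with $h_n=0$ for $n<0$. Take three pairs $\bx,\by,\bz$, and write $p=x_1x_2$, $r=y_1y_2$ and $\zeta=z_1z_2$.

We use two classical facts. The first is the Cauchy--Littlewood identity for $Sp_4$ (see \cite{Weyl}, \cite{Sun}):
\begin{equation}\label{little}
(1-\zeta)L(\bz)=\sum_{n',n\ge0}\zeta^nh_{n'}(\bz)\,[n',n](g).
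\end{equation}
The second is the first fundamental theorem \cite[Ch.~VI]{Weyl}: the $Sp_4$-invariants of six vectors in $\C^4$ are generated by their fifteen symplectic products. The Gram matrices of six such vectors are exactly the singular alternating matrices. So the ideal of relations is generated by the Pfaffian, which is irreducible and linear in each vector. Writing $(a_1,\dots,a_6)=(\bx,\by,\bz)$, we conclude that
\begin{equation}\label{six}
\int_{USp_4}L(\bx)L(\by)L(\bz)\,dg=\frac{1-pr\zeta}{\prod_{i<j}(1-a_ia_j)} .
\end{equation}

Let $B,C,D$ be integers whose pairwise sums are nonnegative. Let $\cH(B,C,D)$ be the set of $(j,k,m)\in\Z^3$ such that $\min(j,k,m)=0$ and
\begin{equation}\label{H}
j-\min(k,m)\le C,\qquad k-\min(j,m)\le B,\qquad m-\min(j,k)\le D .
\end{equation}
This definition is symmetric in the pairs $(j,C)$, $(k,B)$, $(m,D)$, and at most one of $B,C,D$ is negative. Up to symmetry, therefore, the set is given by
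\begin{equation}\label{H2}
\begin{aligned}
&\min(j,k,m)=0,\quad j\le C,\quad k\le B,\quad m\le D&&\text{if }B,C,D\ge0,\\
&m=0,\quad -D\le j\le C,\quad -D\le k\le B&&\text{if }D<0 .
\end{aligned}
\end{equation}
Define
$$
\cP_n(B,C,D)=\sum_{(j,k,m)\in\cH(B,C,D)}p^jr^k\,h_{n-m}(p,r).
$$

\begin{pro}\label{pro:char}
Summing over $n\ge0$ and over $B,C,D$ as above, we have
$$
\sum\cP_n(B,C,D)\,h_{B+D}(\bx)\,h_{C+D}(\by)\,[B+C,n](g)=(1-p)(1-r)(1-pr)L(\bx)L(\by).
$$
\end{pro}

\begin{proof}
Write the right side as $\sum c_{n',n}[n',n](g)$, multiply by \eqref{little}, and integrate over $USp_4$. The characters are real and orthonormal, so the result is $\sum c_{n',n}\zeta^nh_{n'}(\bz)$. We can also evaluate it by \eqref{six}. The factors $1-p$, $1-r$ and $1-\zeta$ cancel. The other twelve factors of the denominator form three blocks, to each of which we apply Cauchy's identity
$$
\prod_{i,j}(1-x_iy_j)^{-1}=(1-pr)^{-1}\sum_{n\ge0}h_n(\bx)h_n(\by).
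$$
This gives
\begin{multline}\label{triple}
\sum c_{n',n}\zeta^nh_{n'}(\bz)=\frac{1-pr\zeta}{(1-p\zeta)(1-r\zeta)}\\
\times\sum_{B',C',D'\ge0}(h_{B'}h_{D'})(\bx)\,(h_{C'}h_{D'})(\by)\,(h_{B'}h_{C'})(\bz).
\end{multline}
Expand the three products by the Clebsch--Gordan rule
$$
(h_{B'}h_{D'})(\bx)=\sum_{0\le j\le\min(B',D')}p^jh_{B'+D'-2j}(\bx),
$$
with indices $j,k,m$ respectively. Put
$$
B=B'+k-j-m,\qquad C=C'+j-k-m,\qquad D=D'+m-j-k .
$$
The general term becomes $p^jr^k\zeta^mh_{B+D}(\bx)h_{C+D}(\by)h_{B+C}(\bz)$, and the upper bounds on $j,k,m\ge0$ become \eqref{H}. These inequalities are invariant under adding $(1,1,1)$ to $(j,k,m)$. So the factor $1-pr\zeta$ leaves exactly the terms with $\min(j,k,m)=0$. Now use $(1-p\zeta)^{-1}(1-r\zeta)^{-1}=\sum_n h_n(p,r)\zeta^n$ in \eqref{triple}, and compare coefficients of the linearly independent polynomials $\zeta^nh_{n'}(\bz)$.
\end{proof}

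\section{Local zeta integrals}\label{s:loc}

\subsection{Definitions and initial computations}
Over a completion $F_v$, define $\cF$ from local data $f,\phi$ by the same formula as before. For $W$ in the Whittaker model of $\pi_v$, so that $W(ng)=\psi_N(n)^{-1}W(g)$, put
\begin{equation}\label{local}
I(W,f,\phi;s)=\int_{ZU_5\bs C_Q}W(g)\,\cF(g,\Xi_0)\,dg .
\end{equation}
Integration over $U_5\bs U_4$ turns this into the local analogue of \eqref{unfolded2}, which is the local integral of \cite{HS}.

The rest of this section applies over both $F_v$ and $\A$. For
$$t=m(\diag(t_1,t_2,t_3,t_4),\diag(t_5,t_6))\in T,$$
put $a=t_1/t_5$, $b=t_2/t_6$, $c=t_6/t_3$ and $d=t_5/t_2$. These are coordinates on $Z\bs T$, and
$$
t^{\alpha_1}=ad,\quad t^{\alpha_2}=bc,\quad t^{\alpha_5}=bd,\quad t^{\alpha_6}=cd,\quad \delta^{1/2}(t)=|a^2b^2c^2d^3| .
$$
The character $\nu_s(t)$ in \eqref{equiv} is a product of three factors. For trivial $\chi$, the section contributes $|t^{2\alpha_1+\alpha_2}|^{(s_1-s_2)/2}|t^{\alpha_6}|^{s_2}$. The measure on $U_Q^w\bs U_Q$ contributes $|t^{2\alpha_1+\alpha_2+\alpha_6}|^{-1}$, by \eqref{conj}. The Weil representation contributes $|t^{\alpha_6}|^2$. Thus
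\begin{equation}\label{torus}
\nu_s(t)=|t^{2\alpha_1+\alpha_2}|^{\sigma_1}|cd|^{s_2+1},\qquad
\Xi(r_1,r_2,r_3)\cdot t=\begin{pmatrix}r_1/a&r_2/(abd)\\ d&r_3/b\\0&c\\0&0\end{pmatrix}.
\end{equation}
For general $\chi$, the character $\nu_s$ is multiplied by a unitary one.

\subsection{Convergence}\label{ss:conv}
Put $\la x\ra=\max(1,|x|)$ over $F_v$, and let $\la x\ra$ be the product of the local values over $\A$. For a matrix, or for $u(X,Y,z)$, take the product over all coordinates. Let $K$ be the standard maximal compact subgroup of $C_Q$. Let $|\cF|(g)$ denote the integral $\cF(g,\Xi_0)$ with absolute values inserted.

\begin{lem}\label{lem:conv}
Let $\Phi\ge0$ be a measurable function on $ZN\bs C_Q$. Suppose that there is a positive character $\mu$ of $Z\bs T$ such that, for every $M$,
\begin{equation}\label{gauge}
\Phi(tk)\ll_M\mu(t)\big(\la t^{\alpha_1}\ra\la t^{\alpha_2}\ra\la t^{\alpha_6}\ra\big)^{-M}\qquad(t\in T,\ k\in K).
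\end{equation}
Over $\A$, assume $\mu=1$. Then $\int_{ZU_5\bs C_Q}\Phi(g)|\cF|(g)\,dg$ is finite for large $s$.
\end{lem}

\begin{proof}
Represent $U_Q^w\bs U_Q$ by the $u=u(X,Y,z)$ with $Y_1=0$. Let $H_3,H_6\ge1$ be the heights of the Pl\"ucker vectors of the last three and the last six rows of $wu$. Then $|f(wuk)|\ll|H_3^{s_2-s_1}H_6^{-s_2}|$. The entries of $e_iu$ for $i=2,3,4,7,8$ are, up to sign, Pl\"ucker coordinates or zero. By \eqref{rows}, all coordinates of $u$ are polynomials in these entries. So $\la u\ra$ is bounded by a multiple of a fixed power of $H_3H_6$, and for any given $M'$,
\begin{equation}\label{moment}
\sup_k\int|f(wuk)|\,\la u\ra^{M'}du<\infty\qquad\text{for large }s .
\end{equation}
Also $|\omega(uk)\phi(\xi)|\ll\la\xi+X\ra^{-M'}\ll\la\xi\ra^{-M'}\la u\ra^{M'}$.

Write $g=ntk$, apply \eqref{equiv} and \eqref{torus}, and integrate over $u$, $k$ and $r_1,r_2,r_3$. Our integral is then bounded by a multiple of
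$$
\int_{Z\bs T}\mu'(t)\,\frac{|t^{2\alpha_1+\alpha_2}|^{\operatorname{Re}\sigma_1}}{\la t^{\alpha_1}\ra^M\la t^{\alpha_2}\ra^M}\cdot\frac{|cd|^{\operatorname{Re}s_2}}{\la cd\ra^M}\cdot\frac{dt}{\la c\ra^{M'}\la d\ra^{M'}},
$$
where $\mu'$ is a fixed product of real powers of $|a|,|b|,|c|,|d|$. Choose in turn $M_0$, $M'$, $s$ and $M$, each large in terms of $\mu'$ and the earlier choices. The middle fraction is then at most $|cd|^{M_0}$. In the coordinates $t^{\alpha_1},t^{\alpha_2},c,d$ we are left with four integrals of the form $\int|x|^\beta\la x\ra^{-\beta'}d^\times x$, with $\beta>1$ and $\beta'>\beta+1$. These converge.
\end{proof}

Globally, take $\Phi(g)=\sup_{n\in N(\A)}|W_1\vph_2'(ng)|$. The cusp forms and their derivatives are bounded, and $W_1\vph_2'$ transforms by nontrivial characters under the root subgroups of $\alpha_1,\alpha_2,\alpha_6$. So \eqref{gauge} holds with $\mu=1$ by the standard argument: right invariance under an open subgroup at the finite places, and differentiation at the infinite ones. This proves the absolute convergence of \eqref{collapse} and \eqref{unfolded}. Since $|W_\vph|\le\Phi$, the local factors of a nonzero factorizable $W_\vph$ also satisfy \eqref{gauge}. Their integrals \eqref{local} therefore converge absolutely for large $s$.

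\section{Unramified calculation}\label{s:unr}

In this section $F$ is nonarchimedean, with ring of integers $\oo$, valuation $\ord$, and residue field of order $q$. The character $\psi$ has conductor $\oo$, and $\pi$ and $\chi$ are unramified and satisfy \eqref{central}. Let $W^\circ$ and $f^\circ$ be the normalized spherical vectors. Let $\phi^\circ$ be the characteristic function of $\Mat_{4\times2}(\oo)$, which is fixed by $R_Q(\oo)$. Haar measures give volume one to integral points. We write $\|\cdot\|$ for the maximum of the absolute values of the coordinates, and $\one(\cdot)$ for the indicator of a condition.

The factor $L(\sigma,\widetilde\Pi\times\tau_i\times\eta)$ has degree eight. It is attached to the dual of the standard representation of $GSp_4(\C)$, tensored with the standard representation of the $i$th $GL_2(\C)$, and twisted by $\eta$.

\begin{thm}\label{thm:unr}
Let
\begin{multline*}
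N(s,\chi)=L(2s_1-6,\chi_1^2)\,L(2s_2,\chi_2^2)\\
\times\prod_{i=0}^2L(s_1-s_2-i,\chi_1\chi_2^{-1})\,L(s_1+s_2-2-i,\chi_1\chi_2).
\end{multline*}
Then, for large $s$,
$$
I(W^\circ,f^\circ,\phi^\circ;s)=\frac{L\big(\sigma_1,\widetilde\Pi\times\tau_1\times\frac{\chi_3}{\chi_1\chi_2^2}\big)\,L\big(\sigma_2,\widetilde\Pi\times\tau_2\times\frac{\chi_3}{\chi_1\chi_2}\big)}{N(s,\chi)} .
$$
\end{thm}

\subsection{Reduction to a unipotent integral}
Write $\chi_i=|\cdot|^{\rho_i}$. By \eqref{central} we can write $\Pi=\Pi^0\otimes|\lambda|^{\rho}$ and $\tau=\tau^0\otimes|\lambda|^{\rho'}$, where $\Pi^0$ and $\tau^0$ have trivial central characters and $\rho'-\rho=\frac32(\rho_1+\rho_2)-\rho_3$. Replace $(\Pi,\tau,\chi,s_1,s_2)$ by $(\Pi^0,\tau^0,1,s_1+\rho_1,s_2+\rho_2)$. This changes neither the integrand nor the asserted value. So we may assume that $\chi$ and both central characters are trivial.

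Put $p=q^{-2\sigma_1}$ and $r=q^{-2\sigma_2}$. Then
\begin{equation}\label{N}
\begin{gathered}
N(s,1)^{-1}=c_0\,(1-p)(1-r)(1-pr),\\
c_0=\Big(1-\frac pq\Big)\Big(1-\frac p{q^2}\Big)\Big(1-\frac rq\Big)\Big(1-\frac r{q^2}\Big)\Big(1-\frac r{pq^2}\Big).
\end{gathered}
\end{equation}
Let $g_\Pi\in Sp_4(\C)$ be the Satake parameter of $\Pi$, and let $\bx_0,\by_0$ be the pairs of Satake eigenvalues of $\tau_1,\tau_2$. Let $A,B,C,D$ be the valuations of $a,b,c,d$. By the Casselman--Shalika formula \cite{CS}, $W^\circ(t)$ vanishes unless
\begin{equation}\label{dominant}
ad,\ bc,\ bd,\ cd\in\oo ,
\end{equation}
and in that case
$$
\delta^{-1/2}(t)W^\circ(t)=[B+C,A+D](g_\Pi)\,h_{B+D}(\bx_0)\,h_{C+D}(\by_0).
$$
We assume \eqref{dominant} from now on. Lemma \ref{lem:conv} applies to any positive character restricted to the set \eqref{dominant}, so the integrals below converge absolutely for large $s$.

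Apply the Iwasawa decomposition to \eqref{local}, and use \eqref{equiv} and \eqref{Wn}. The integral becomes
$$
\int_{Z\bs T}\delta^{-1}(t)\nu_s(t)W^\circ(t)\int_{F^3}\psi(r_1+r_3)\int_{Y_1=0}f^\circ(wu)\,\omega(u)\phi^\circ(\xi)\,du\,dr_1dr_2dr_3\,dt,
$$
with $\xi=\Xi(r_1,r_2,r_3)\cdot t$. The inner integrand is right $U_Q(\oo)$-invariant and vanishes unless $\xi+X$ is integral. So we may set $X=-\xi$, which by \eqref{torus} has the form
$$
X=\begin{pmatrix}x_1&x_2\\-d&x_3\\0&-c\\0&0\end{pmatrix}.
$$
The change from the $r_i$ to the $x_i$ has Jacobian $|a^2b^2d|$, and
$$
|a^2b^2d|\,\delta^{-1/2}(t)\,\nu_s(t)=p^A|bd|^{\sigma_1}|cd|^{\sigma_2}.
$$
With $\bx=q^{-\sigma_1}\bx_0$ and $\by=q^{-\sigma_2}\by_0$, we obtain
\begin{equation}\label{sum}
I(W^\circ,f^\circ,\phi^\circ;s)=\sum_{A,B,C,D}p^AJ(t)\,h_{B+D}(\bx)\,h_{C+D}(\by)\,[B+C,A+D](g_\Pi),
\end{equation}
where
$$
J(t)=\int_{Y_1=0}f^\circ(w\,u(X,Y,z))\,\psi(z_{14}+z_{23}-ax_1-bx_3)\,dx\,dY\,dz .
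$$
In view of \eqref{N}, \eqref{sum} and Proposition \ref{pro:char}, Theorem \ref{thm:unr} follows from the next result.

\begin{pro}\label{pro:J}
$p^AJ(t)=c_0\,\cP_{A+D}(B,C,D)$.
\end{pro}

\subsection{Proof of Proposition \ref{pro:J}}
\subsubsection*{Step 1: five variables can be fixed}
Translate $u$ on the right by $u(X',0,0)$, where $X'$ has entries $\ve_1,\ve_2,\ve_3\in\oo$ in the positions of $x_1,x_2,x_3$ and zeros elsewhere. By \eqref{law}, this multiplies the integrand by
$$
\psi\big(\ve_1(Y_{42}-a)+\ve_2Y_{41}+\ve_3(Y_{31}-b)\big).
$$
Averaging over the $\ve_i$ restricts $(Y_{42},Y_{41},Y_{31})$ to $(a,0,b)+\oo^3$. By right invariance we may then take
$$
Y=\begin{pmatrix}0&0\\y_1&y_2\\b&y_3\\0&a\end{pmatrix}.
$$
Next conjugate $u$ by $\diag(\gamma,I_4,\gamma^*)$, where $\gamma=I_4+\ve_1E_{24}+\ve_2E_{34}$ with $\ve_i\in\oo$. This element is integral and unipotent and fixes the flag \eqref{flag}, so $f^\circ(wu)$ is unchanged. The effect on coordinates is $(X,Y,z)\mapsto(X,\gamma Y,\gamma z\,{}^t\gamma)$. This preserves the shape of $Y$ and multiplies the integrand by $\psi(\ve_2z_{24}-\ve_1z_{34})$. So $z_{24}$ and $z_{34}$ may be given any fixed integral values. We choose $z_{24}=-ad$ and $z_{34}=0$.

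Replace the variable $z_{23}$ by $y_0=z_{23}-cy_1+dy_3$. The character becomes
\begin{equation}\label{phase}
\psi(z_{14}-ax_1)\,\psi(y_0+cy_1-bx_3-dy_3).
\end{equation}
By \eqref{rows}, the rows $R_i=e_iu$ that we shall need are
\begin{gather*}
R_4=v_4-z_{14}e_1^*,\qquad R_3=v_3-z_{13}e_1^*,\qquad R_8=v_8-x_1e_1^*,\qquad R_{12}=e_1^*,\\
R_6=e_6-y_1e_2^*-be_3^*,\qquad R_7=e_7-x_2e_1^*-x_3e_2^*+ce_3^*,
\end{gather*}
where
$$
v_8=e_8+de_2^*,\qquad v_4=e_4+av_8,\qquad v_3=e_3-ce_6+be_7+bc\,e_3^*-y_0e_2^*+y_3v_8 .
$$

\subsubsection*{Step 2: the variables $y_2,x_2,z_{12}$}
For $\Lambda\in\C^6$, let $f_\Lambda$ be the spherical function on $SO_{12}$ with $f_\Lambda(ntk)=\prod_{i\le6}|t_{ii}|^{\Lambda_i+6-i}$. For a simple root $\alpha$ with reflection $w_\alpha$, the rank one Gindikin--Karpelevich formula says that
$$
\int_Ff_\Lambda(x_{-\alpha}(x)g)\,dx=\frac{1-q^{-\la\Lambda,\alpha^\vee\ra-1}}{1-q^{-\la\Lambda,\alpha^\vee\ra}}\,f_{w_\alpha\Lambda}(w_\alpha g)\qquad(\operatorname{Re}\la\Lambda,\alpha^\vee\ra>0).
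$$
We have $f^\circ=f_\Lambda$ on $SO_{12}$, with $\Lambda=(s_1-5,s_1-4,s_1-3,s_2-2,s_2-1,s_2)$.

By \eqref{law}, left translation of $u$ by the root subgroups of $y_2$, $x_2$ and $z_{12}$ alters only these three coordinates, none of which occurs in \eqref{phase}. Rows $12,11,\dots,6$ of $wu$ are $R_4,R_3,R_2,R_8,R_7,R_1,R_{12}$. The three subgroups add a multiple of $R_8$ to $R_2$, of $R_{12}$ to $R_7$, and of $R_{12}$ to $R_2$, respectively. So the formula applies successively with $\alpha=\alpha_3,\alpha_6,\alpha_4$. The pairings are $s_1-s_2-1$, $2s_2-1$ and $s_1+s_2-3$, and the resulting constant is
$$
c_1=\frac{1-p/q^2}{1-p/q}\cdot\frac{1-r/(pq^2)}{1-r/(pq)}\cdot\frac{1-r/q^2}{1-r/q}.
$$
The new parameter is $\Lambda'=(s_1-5,s_1-4,s_2-2,-s_2,s_1-3,1-s_2)$, and the new order of the rows is $R_4,R_3,R_8,R_{12},R_2,R_6,R_7$.

In terms of the fundamental weights, $f_{\Lambda'}=\prod_i\Delta_i^{-\la\Lambda',\alpha_i^\vee\ra-1}$. Here $\Delta_1=\|R_4\|$ and, with $\Omega=R_4\wedge R_3\wedge R_8\wedge R_{12}$,
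\begin{gather*}
\Delta_2=\|R_4\wedge R_3\|,\qquad\Delta_3=\|R_4\wedge R_3\wedge R_8\|,\qquad\Delta_4=\|\Omega\|,\\
\Delta_5=\|\Omega\wedge R_2\wedge R_7\|^{1/2},\qquad\Delta_6=\|\Omega\wedge R_2\wedge R_6\|^{1/2}.
\end{gather*}
Thus $J(t)/c_1$ is the integral, over the seven remaining variables, of \eqref{phase} times
\begin{equation}\label{norms}
\Delta_2^{-2\sigma_1-1}\,\Delta_3^{2\sigma_1-2\sigma_2-1}\,\Delta_4^{2\sigma_2}\,\Delta_5^{-2\sigma_2-1}\,\Delta_6^{-2\sigma_1-1}.
\end{equation}
From \eqref{dominant} we get $\Delta_4=\|v_3\wedge v_8\|=\|(1,b,c,d,y_0)\|$. Write this number as $q^{n_4}$. We hold $y_0$ fixed until Step 5.

\subsubsection*{Step 3: the variables $y_1$ and $x_3$}
If $S$ is alternating, the wedge of the rows of $(I\mid S)$ has norm equal to the square of the largest absolute value of a principal Pfaffian of $S$, the empty Pfaffian being $1$. Indeed, both quantities are invariant under $S\mapsto kS\,{}^tk$ for $k\in GL_6(\oo)$, and they agree when $S$ is in block normal form.

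Unimodular row operations bring the six vectors in $\Delta_6$ to this shape, with pivots $e_4,e_1^*,e_8,e_6,e_3,e_2$. The first five rows are
$$
e_4,\qquad e_1^*,\qquad e_8+de_2^*,\qquad e_6-y_1e_2^*-be_3^*,\qquad e_3+be_7-(y_0+cy_1)e_2^* ,
$$
and they determine $S$. The only nonzero Pfaffian of size greater than two is $\pm bd\in\oo$. For $\Delta_5$, the last two of these rows are replaced by $e_7-x_3e_2^*+ce_3^*$ and $e_3-ce_6-(y_0-bx_3)e_2^*$. Hence
$$
\Delta_6=\|(1,b,d,y_1,y_0+cy_1)\|,\qquad\Delta_5=\|(1,c,d,x_3,y_0-bx_3)\| .
$$

For any ordering $(\beta,\beta',\beta'')$ of $(b,c,d)$ and any $m\in\Z$, define
$$
\kappa_\beta(m)=q^{-m}\int_F\one\big(\|(1,\beta',\beta'',x,y_0+\beta x)\|\le q^m\big)\,\psi(\beta x)\,dx .
$$
The domain of integration is empty or a ball. If $|\beta|\le1$ the ball is $|x|\le q^m$. If $|\beta|>1$ it is $|y_0+\beta x|\le q^m$, and $\beta',\beta''$ are integral. Therefore
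\begin{equation}\label{kappa}
\kappa_\beta(m)=\begin{cases}\one(n_4\le m\le\ord\beta),&|\beta|\le1,\\ |\beta|^{-1}\psi(-y_0)\,\one(m=0,\ |y_0|\le|\beta|),&|\beta|>1 .\end{cases}
\end{equation}
For a power $\Delta\ge1$ of $q$ and $\operatorname{Re}\sigma>0$, we have
\begin{equation}\label{layers}
\Delta^{-\sigma}=(1-q^{-\sigma})\sum_{i\ge0}q^{-i\sigma}\,\one(\Delta\le q^i).
\end{equation}
In \eqref{norms}, $y_1$ occurs only in $\Delta_6$, and $x_3$ only in $\Delta_5$. By \eqref{layers}, the integrals over these two variables are
\begin{equation}\label{two}
(1-p/q)\sum_jp^j\kappa_c(j)\qquad\text{and}\qquad(1-r/q)\sum_kr^k\kappa_b(k).
\end{equation}

\subsubsection*{Step 4: the variables $z_{14},z_{13},x_1$ and $y_3$}
Let $\eta$ be the linear form on $V'=\la v_4,v_3,v_8\ra$ with values $z_{14},z_{13},x_1$ on this basis. The first factor of \eqref{phase} is $\psi(\eta(e_4))$. Put
$$
q^{n_2}=\|v_4\wedge v_3\|=\max(\|v_3\|,\,|a|\Delta_4).
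$$
Choose a basis $\epsilon_1,\epsilon_2,\epsilon_3$ of the lattice $V'\cap\oo^{12}$ such that $\epsilon_1,\epsilon_2$ span $\la v_4,v_3\ra$, and let $\eta_i=\eta(\epsilon_i)$. Then
\begin{gather*}
\Delta_2=q^{n_2}\|(1,\eta_1,\eta_2)\|,\qquad\Delta_3=\Delta_4\|(1,\eta_1,\eta_2,\eta_3)\|,\\
dz_{14}\,dz_{13}\,dx_1=\Delta_4\,d\eta_1\,d\eta_2\,d\eta_3 .
\end{gather*}
The vector $e_4$ is primitive in this lattice. Its third coordinate has absolute value $\|v_4\wedge v_3\wedge e_4\|q^{-n_2}=|a|\Delta_4q^{-n_2}$, and hence valuation $n_0=A+n_2-n_4\ge0$.

Expand the two norms involving $\eta$ by \eqref{layers}, with indices $i$ and $i'$. We must integrate $\psi(\eta(e_4))$ over the lattice
$$
|\eta_1|,|\eta_2|\le q^{\min(i,i')},\qquad|\eta_3|\le q^{i'}.
$$
The result is $1$ if $i'=0$. It is $q^{i'}\one(i'\le n_0)$ if $i=0$. It is zero otherwise, because $e_4$ is primitive. The powers of $q^{n_2}$ and $\Delta_4$ combine to $(p/q)^{n_2}p^{-n_4}=q^{-n_2}p^{n_0-A}$. So the integral over $\eta$ of the first three factors of \eqref{norms}, against $\psi(\eta(e_4))$, is
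$$
\Big(1-\frac pq\Big)\Big(1-\frac r{pq}\Big)\,p^{-A}q^{-n_2}\Big[h_{n_0}(p,r)+\sum_{i\ge1}q^{-i}p^{n_0+i}\Big].
$$
Since $h_n(p,r)-rh_{n-1}(p,r)=p^n$, the bracket equals $(1-r/q)\sum_{i\ge0}q^{-i}h_{n_0+i}(p,r)$. Put $m=n_2+i$. The condition $m\ge n_2$ says that $\|v_3\|\le q^m$ and $A+m-n_4\ge0$. The second inequality can be dropped, because $h_n=0$ for $n<0$. We obtain
$$
c_2\,p^{-A}\sum_mq^{-m}\,h_{A+m-n_4}(p,r)\,\one(\|v_3\|\le q^m),
$$
where $c_2=(1-p/q)(1-r/q)(1-r/(pq))$.

Now $\|v_3\|=\|(1,b,c,y_3,y_0-dy_3)\|$. So integration against $\psi(-dy_3)$ replaces $q^{-m}\one(\|v_3\|\le q^m)$ by $\kappa_d(m)$. By \eqref{kappa}, $\kappa_d$ is invariant under $m\mapsto D+n_4-m$. (If $|d|>1$ and $\kappa_d$ is not identically zero, then $n_4=-D$.) After this substitution, the total contribution of Step 4 is
\begin{equation}\label{third}
c_2\,p^{-A}\sum_mh_{A+D-m}(p,r)\,\kappa_d(m).
\end{equation}

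\subsubsection*{Step 5: the variable $y_0$}
We have $c_1c_2(1-p/q)(1-r/q)=c_0$. So \eqref{two} and \eqref{third} give
$$
p^AJ(t)=c_0\sum_{j,k,m\ge0}p^jr^k\,h_{A+D-m}(p,r)\int_F\kappa_c(j)\,\kappa_b(k)\,\kappa_d(m)\,\psi(y_0)\,dy_0 .
$$
It remains to see that the last integral is the indicator of $\cH(B,C,D)$. Both are symmetric in $(j,C)$, $(k,B)$ and $(m,D)$, so we need only compare \eqref{kappa} with the two lines of \eqref{H2}.

Suppose that $B,C,D\ge0$. The integral vanishes unless $j\le C$, $k\le B$ and $m\le D$. It is then the integral of $\psi$ over $|y_0|\le q^{\min(j,k,m)}$, which is $\one(\min(j,k,m)=0)$.

Suppose that $D<0$. Then $\kappa_d(m)\psi(y_0)=|d|^{-1}\one(m=0,\ |y_0|\le|d|)$, and $n_4=-D$ on this ball. So the integral is $\one(m=0,\ -D\le j\le C,\ -D\le k\le B)$.

This proves Proposition \ref{pro:J}, and with it Theorem \ref{thm:unr}.\qed

\section{Global identity}\label{s:id}

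We return to the number field $F$ and the notation of section \ref{s:not}.

\begin{thm}[Hundley--Shen]\label{thm:main}
Let $\pi=\Pi\otimes\tau_1\otimes\tau_2$ be globally generic and cuspidal, and let $\chi$ satisfy \eqref{central}. Suppose that $f=\prod f_v$, $\phi=\prod\phi_v$ and $W_\vph=\prod W_v$. Let $S$ be a finite set of places, containing the archimedean ones, outside which all data are unramified and normalized as in section \ref{s:unr}. If $\operatorname{Re}(s_1-s_2)$ and $\operatorname{Re}(s_2)$ are sufficiently large, then $I(f,\vph,\phi)$ equals
\begin{multline*}
\frac{L^S\big(\frac{s_1-s_2}2-1,\widetilde\Pi\times\tau_1\times\frac{\chi_3}{\chi_1\chi_2^2}\big)\,L^S\big(\frac{s_1+s_2}2-2,\widetilde\Pi\times\tau_2\times\frac{\chi_3}{\chi_1\chi_2}\big)}{N^S(s,\chi)}\\
\times\prod_{v\in S}I(W_v,f_v,\phi_v;s),
\end{multline*}
where $N^S(s,\chi)$ is the product over $v\notin S$ of the factors $N(s,\chi_v)$.
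\end{thm}

\begin{proof}
By Theorem \ref{thm:unf}, $I(f,\vph,\phi)$ is an absolutely convergent adelic integral of a factorizable function. It is therefore the product of the local integrals \eqref{local}. Theorem \ref{thm:unr} evaluates those with $v\notin S$. Each of these evaluations persists, by analytic continuation, throughout the region in which the adelic integral converges absolutely.
\end{proof}

\end{document}
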